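# Chern bands of the Qi-Wu-Zhang optical Raman lattice at arbitrary Raman coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The band topology of spin-orbit-coupled atoms in a two-dimensional optical Raman lattice has so far been inferred from tight-binding models and numerical diagonalization. We derive it from the continuum Hamiltonian, with all bands retained and no upper bound on the Raman coupling. For a three-parameter family of lattices and an open neighborhood of it, the lowest band can touch the next one at only two quasi-momenta. As a result, shallow spin-independent lattices have both Qi-Wu-Zhang phases, with Chern numbers ±1, at every Raman strength outside a discrete set. When the two spins have opposite depths, the resonant lattices of the family have Chern number ±1 for all couplings up to one recoil energy. At higher intensities, again outside a discrete set, their Chern number is odd. The proof maps the Bloch problem onto a planar ladder in two different ways and shows that the ladder's ground state has no zeros.

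---

A filled band with nonzero Chern number carries a quantized Hall current even without Landau levels [1]. The Qi-Wu-Zhang (QWZ) model is the basic spin-1/2 example [2], and optical Raman lattices were designed to implement it with ultracold atoms [3,4]. After experiments with bosons [5], Liang *et al.* built such a lattice for ⁸⁷Sr fermions and identified its topology from pump-probe quench measurements and spin textures [6]. A later experiment lengthened the lifetime and reached Floquet phases [7].

These measurements yield a Chern number only after a theoretical step. One assumes that the lowest band stays separated from the next away from the symmetric momenta, and then applies a formula involving four parities [8]. Both steps are elementary in the tight-binding model. In Ref. [6], however, the depths are 0.3–1.2 recoil energies and the Raman amplitudes reach 0.8, so higher orbitals are strongly mixed in. Inversion symmetry alone fixes the Chern number only modulo two and does not exclude band touchings.

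The evidence beyond tight binding is numerical. It indicates that the topological phase survives strong coupling in the symmetric scheme [4], but not in an earlier one [9]. For related continuum models, existing theorems follow Dirac points to general coupling [10,11], while isolation of a Chern band is obtained in weak or strong coupling limits [11].

In this Letter we prove isolation and nonzero Chern number for the continuum Hamiltonian of Ref. [6] in regimes where the Raman coupling is arbitrary. We also prove the parity formula near two-photon resonance in shallow lattices. The work is analytical and reports no experiment or simulation. Proofs are in the Supplemental Material.

*Continuum model.—* In units where the laser wave number and the recoil energy $E_0$ equal one,

$$
H=-\nabla^2+\begin{pmatrix}V_\uparrow(x,y)&B\\ \bar B&V_\downarrow(x,y)\end{pmatrix}+\frac{\delta_0}{2}\sigma_z, \tag{1}
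$$

$$
V_\sigma=V_{X\sigma}\cos^2x+V_{Y\sigma}\cos^2y,\qquad
B=\Omega_{01}\sin x\cos y+e^{i\varphi}\Omega_{02}\cos x\sin y .
$$

There are eight parameters. We take $0<\varphi<\pi$. Reversing $\varphi$ conjugates $H$ and reverses all Chern numbers.

Let $S_x$ and $S_y$ be the translations by $\pi$, each multiplied by $\sigma_z$. Their eigenvalues $e^{i\pi q_x}$ and $e^{i\pi q_y}$ define the Bloch Hamiltonian $H(\mathbf q)$. We call the lowest band *isolated* if the lowest eigenvalue of $H(\mathbf q)$ is nondegenerate for every $\mathbf q$. Its Chern number $C$ is defined with the Berry connection $i\langle\cdot|\nabla_{\mathbf q}|\cdot\rangle$.

The parity $\mathcal P\psi(\mathbf r)=\sigma_z\psi(-\mathbf r)$ is conserved at $\Gamma=(0,0)$, $X_1=(1,0)$, $X_2=(0,1)$ and $M=(1,1)$. At these points let $E_\pm$ be the lowest energy of each parity, and let $P=\operatorname{sgn}(E_--E_+)$.

We call a lattice *symmetric* if

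$$
\Omega_{01}=\Omega_{02}=\Omega>0,\qquad V_{X\uparrow}=V_{Y\uparrow}=\bar V+V,\qquad V_{X\downarrow}=V_{Y\downarrow}=\bar V-V .
$$

Put $s=x+y$, $t=x-y$ and $m=\delta_0/2+V$. After dropping a constant and absorbing the phase $e^{i\varphi/2}$ into the lower spin component,

$$
H=H_0+\bar V\cos s\cos t+m\sigma_z,
$$

$$
H_0=-2\partial_s^2-2\partial_t^2+a\sin s\,\sigma_x+b\sin t\,\sigma_y+V\cos s\cos t\,\sigma_z, \tag{2}
$$

where $a=\Omega\cos(\varphi/2)$ and $b=\Omega\sin(\varphi/2)$. The family that we control exactly is

$$
\mathcal S:\qquad \bar V=m=0,\qquad |V|\le\min(a,b),\qquad \Omega>0\ \text{arbitrary}.
$$

Spin-independent QWZ lattices branch off $\mathcal S$ at $V=0$. The edge $|V|=a=b$ is Cooper's square optical flux lattice, whose Chern number was found numerically in Ref. [12].

*Planar ladder representation.—* Flux lattices are conveniently viewed as hopping models in momentum space [13]. We transform only one coordinate. Keeping $s$ and expanding in plane waves along $t$ turns $H_0(\mathbf q)$ into

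$$
(hu)_n=-2u_n''+U_nu_n-w_nu_{n+1}-w_{n-1}u_{n-1},\qquad n\in\mathbb Z, \tag{3}
$$

$$
U_n=2\Big(n+\frac{\theta_t}{2\pi}\Big)^2+(-1)^na\sin s,\qquad
w_n=\frac{b-(-1)^nV\cos s}{2}.
$$

Here $u_n(s+2\pi)=e^{i\theta_s}u_n(s)$ and $\theta_{s,t}=\pi(q_x\pm q_y)$.

Equation (3) describes a stack of circular wires joined by rungs. The stack lies on a cylinder without crossings, and $w_n\ge0$ on $\mathcal S$. The only frustration left is the twist $\theta_s$.

**Lemma.** *Let the lattice belong to $\mathcal S$. If $\theta_s\not\equiv\pi \pmod{2\pi}$, every ground state of (3) is nowhere zero, and the ground state is unique. If $\theta_s\equiv\pi$, the ground space has dimension at most two. When its dimension is two, $-i\partial_s$ has a nonzero matrix in it.*

The closest earlier results concern scalar operators. Helffer *et al.* proved uniqueness for strips with a reflection symmetry [14] and bounded the multiplicity at half flux [15]. Kenyon studied twisted Laplacians on annular graphs [16]. For $V\neq0$ our ladder has no reflection symmetry in $s$. We instead keep the modulus of a state and replace its phase by a vortex-free one that costs no more energy.

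*Band touching at arbitrary coupling.—* The roles of $s$ and $t$ can be exchanged. A degeneracy therefore requires $\theta_s\equiv\theta_t\equiv\pi$, which holds only at $X_1$ and $X_2$.

**Theorem 1.** *On $\mathcal S$ the lowest eigenvalue of $H(\mathbf q)$ is nondegenerate for all $\mathbf q\neq X_1,X_2$. A touching at $X_{1,2}$ is a twofold Dirac point with linear dispersion in every direction, formed by states of opposite parity. Such a touching occurs whenever $V=0$. Every point of $\mathcal S$ has a neighborhood in the eight-parameter space in which touchings remain confined to $X_{1,2}$.*

At $V=0$ and $\varphi=\pi/2$, the plane-wave matrix of $H_0$ is a $\pi$-flux square lattice in a harmonic trap. Up to gauge and scale, this is the operator of Guo and Zworski [11] when their flux parameter is an odd multiple of $\pi$. They left open whether its Dirac cone stays between the first two bands at every coupling. Theorem 1 shows that it does.

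*Chern number of the lowest band.—* The first consequence concerns the QWZ phases.

**Theorem 2.** *Fix any $\Omega>0$ and $\varphi$. For all parameters sufficiently close to the point $V=0$ of $\mathcal S$, the lowest band is isolated exactly when $E_+\neq E_-$ at both $X$ points, and then*

$$
C=-\tfrac12\,[P(X_1)+P(X_2)]. \tag{4}
$$

*There is a real-analytic function $\eta(\Omega)$, equal to $-1/\Omega+O(1)$ as $\Omega\to0$, with the following property. If $\eta(\Omega)\ne0$, every symmetric spin-independent lattice with sufficiently small nonzero $\bar V$ and $m$ has*

$$
C=\operatorname{sgn}(\eta\,\bar V m).
$$

The zeros of $\eta$ form a discrete set, possibly empty. At every other Raman strength, the two QWZ phases therefore lie on the two sides of resonance. Since $P(M)=-P(\Gamma)$ in this neighborhood, Eq. (4) is the parity formula used in Refs. [6,8], now proved with all bands included.

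When the two spins have opposite depths, no small parameter is needed.

**Theorem 3.** *Let the lattice belong to $\mathcal S$, with $V\neq0$.*

*(a) If $\Omega\le1$, the lowest band is isolated and $C=\operatorname{sgn}V$.*

*(b) Fix $\varphi$ and $V/\Omega$. For all $\Omega$ outside a set with no finite accumulation point, the lowest band is isolated and $C$ is odd.*

Part (a) spans the range of Raman amplitudes in Ref. [6], and it holds on resonance, where the symmetric QWZ lattice is gapless. Part (b) shows that no intensity makes the band trivial. Each of these isolated bands persists under small errors in all eight parameters.

Finally, the band inversion behind the QWZ phases holds at every depth.

**Theorem 4.** *For any spin-independent depths, any $\Omega_{01},\Omega_{02}>0$, $\varphi=\pi/2$ and $\delta_0=0$, one has $P(\Gamma)=+1$ and $P(M)=-1$. If the lattice is also symmetric, then for all sufficiently small detunings an isolated lowest band has odd Chern number.*

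*Discussion and conclusion.—* These results replace the tight-binding inference by a proof on open sets of parameters that extend to arbitrarily strong Raman coupling. Near $\mathcal S$, the search for gap closings over the whole Brillouin zone reduces to comparing two energies at each $X$ point.

The results have four limits.

- Isolation is a direct gap, and we do not exclude an indirect overlap of the bands.
- The neighborhoods in Theorems 1 and 2 are not quantified, so we do not certify the two parameter sets of Ref. [6], which have unequal Raman amplitudes.
- For spin-independent lattices of general depth, Theorem 4 gives the band inversion but not isolation.
- We do not know whether the exceptional sets in Theorems 2 and 3 are empty.

In summary, two planar representations of the Raman lattice confine its band touchings to two momenta. This establishes the QWZ phases at all but a discrete set of Raman strengths, and gives an explicit range of resonant lattices with Chern number $\pm1$.

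---

# SUPPLEMENTAL MATERIAL

Eigenfunctions of $H$ are real-analytic by elliptic regularity. We use standard analytic perturbation theory [17] and write $K$ for complex conjugation. We also use the fact that an isolated band with inversion symmetry obeys [18]

$$
(-1)^C=P(\Gamma)P(X_1)P(X_2)P(M). \tag{S1}
$$

## I. Symmetries and the ladder

### A. Antiunitary operations

Let $T_s=S_xS_y$ and $T_t=S_xS_y^{-1}$ be the translations of $s$ and $t$ by $2\pi$. Their eigenvalues are $e^{i\theta_s}$ and $e^{i\theta_t}$. Substitution in Eq. (2) gives the following relations for symmetric lattices.

| Operation | Action on $(\bar V,V,m)$ | Action on $\mathbf q$ | Action on parity |
|---|---|---|---|
| $\mathcal A_0$: $K$ with $(s,t)\to(\pi-s,-t)$ | $(-\bar V,-V,m)$ | none | multiplied by $e^{i\theta_s}$ |
| $\mathcal A_1=\sigma_xK$ | $(\bar V,-V,-m)$ | $(1,1)-\mathbf q$ | reversed |
| $\mathcal A_2$: $K$ with $t\to-t$ | none | $(-q_y,-q_x)$ | kept |

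The parity rule for $\mathcal A_0$ holds because $\mathcal A_0\mathcal P$ and $\mathcal P\mathcal A_0$ differ by $T_s^{\pm1}$.

By $\mathcal A_2$, the difference $F=E_+-E_-$ is the same at $X_1$ and $X_2$. By $\mathcal A_0$ and $\mathcal A_1$,

$$
F(\bar V,V,m)=-F(-\bar V,-V,m)=-F(\bar V,-V,-m). \tag{S2}
$$

On $\mathcal S$, the product $\mathcal A_1\mathcal A_0$ gives $P(M)=-P(\Gamma)$.

### B. Derivation of Eq. (3)

Let $\tau$ be $\sigma_x$ times the translation $t\to t+\pi$, a symmetry noted in Ref. [12]. It commutes with $H_0$ and anticommutes with $S_x$.

On a joint eigenspace of $T_s$ and $T_t$, both $\tau^2$ and $S_x^2$ are scalars. Hence $\sqrt2$ times the projector onto $\tau=e^{i\theta_t/2}$ maps either eigenspace of $S_x$ unitarily onto that eigenspace of $\tau$. This map commutes with $H_0$ and with the momentum operators.

Functions with $\tau=e^{i\theta_t/2}$ have the form

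$$
\psi=\sum_n\epsilon_n\,u_n(s)\,e^{i(n+\theta_t/2\pi)t}\,\xi_n,\qquad
\xi_n=\tfrac1{\sqrt2}\big(1,(-1)^n\big)^T ,
$$

where we choose signs $\epsilon_n$ with $\epsilon_n\epsilon_{n+1}=(-1)^n$. The spinors satisfy

$$
\sigma_x\xi_n=(-1)^n\xi_n,\qquad \sigma_y\xi_n=-i(-1)^n\xi_{n+1},\qquad \sigma_z\xi_n=\xi_{n+1}.
$$

The amplitude between $n$ and $n+1$ is therefore $\epsilon_n\epsilon_{n+1}[V\cos s-(-1)^nb]/2=-w_n$. This is Eq. (3).

For an eigenfunction, each $u_n$ is analytic in $s$. It decays, together with its derivatives, faster than any power of $n$.

The exchange $s\leftrightarrow t$, combined with the spin rotation $\sigma_x\leftrightarrow\sigma_y$, $\sigma_z\to-\sigma_z$, sends $(a,b,V)$ to $(b,a,-V)$. It gives a second ladder with twist $\theta_t$, whose rungs are nonnegative when $|V|\le a$.

## II. Proof of the Lemma

By complex conjugation we may take $\theta=\theta_s\in[0,\pi]$. Let $u$ be a ground state with energy $E$. It minimizes

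$$
Q[u]=\sum_n\int_0^{2\pi}\Big(2|u_n'|^2+U_n|u_n|^2-2w_n\operatorname{Re}\bar u_nu_{n+1}\Big)\,ds
$$

at fixed norm.

### A. No wire is empty

Suppose $u_N\equiv0$, and split $u$ into its parts with $n>N$ and $n<N$. The nonnegative form $Q-E\|\cdot\|^2$ is additive over the two parts and vanishes on $u$. Each part therefore solves $hu=Eu$.

For the upper part, the equation on wire $N$ reads $w_Nu_{N+1}=0$, so $u_{N+1}\equiv0$. The equations on the following wires then force the whole upper part to vanish. The lower part vanishes in the same way, which is a contradiction.

Thus a ground state is determined by any one of its components, and each component has finitely many zeros per period.

### B. Rephasing

Consider paths in $\mathbb Z\times\mathbb R$ made of finitely many wire segments and rungs $(n,s)\leftrightarrow(n+1,s)$. Assign lengths as follows.

- A wire segment has length $\int|\operatorname{Im}(u_n'/u_n)|\,ds$, plus $\theta/2$ for each arrival at a zero of $u$ and each departure from one. The integrand is bounded because $u_n$ is analytic.
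- A rung with two nonzero ends has length equal to the angle in $[0,\pi]$ between $u_n(s)$ and $u_{n+1}(s)$.
- A rung has length $\theta/2$ if exactly one end is a zero, and length $0$ if both are.

Let $d$ be the infimum of path lengths, and let $T$ be the shift $s\to s+2\pi$. The lengths are invariant under $T$. We claim that

$$
d(v,T^kv)\ge|k|\,\theta\qquad\text{for every point }v\text{ and every }k\in\mathbb Z. \tag{S3}
$$

A path from $v$ to $T^kv$ projects to a closed walk on a finite graph embedded in the cylinder. This walk decomposes into simple cycles and retraced edges, and their winding numbers add up to $k$. A simple closed curve on a cylinder has winding number $0$ or $\pm1$. This is where planarity is used. At least $|k|$ of the cycles therefore wind once.

If such a cycle avoids the zeros, the phase of $u$ changes along it by $\pm\theta$ modulo $2\pi$. Its length is then at least $\theta$, because $\theta\le\pi$. If the cycle meets a zero, it must enter and leave the zero set, at a cost of $\theta/2$ each time. This proves (S3).

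Fix a point $v_0$ and define the shortest-path potential

$$
\chi(v)=\inf_{k\in\mathbb Z}\big[d(v,T^kv_0)+k\theta\big].
$$

By (S3), $\chi(v)\ge-d(v,v_0)$, so $\chi$ is finite. It also satisfies

$$
\chi(Tv)=\chi(v)+\theta,\qquad |\chi(v)-\chi(v')|\le d(v,v').
$$

The function $\tilde u=|u|e^{i\chi}$ is continuous on each wire, and it has the same norm and twist as $u$. Away from the zeros, $|\chi_n'|\le|\operatorname{Im}(u_n'/u_n)|$. The difference $\Delta_n=\chi_{n+1}-\chi_n$ is no larger in magnitude than the original rung angle.

Since $w_n\ge0$, no term of $Q$ increases. Hence $\tilde u$ is also a ground state, and every term of $Q$ is unchanged.

### C. No zeros for $\theta<\pi$

Suppose $u_N(s_*)=0$. Set $\gamma=\chi(N,s_*)$ and $r=\operatorname{Re}(e^{-i\gamma}\tilde u)$, which is a real solution of $hr=Er$ on $\mathbb Z\times\mathbb R$.

For $n=N,N\pm1$ and $s\to s_*$, the length rules give

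$$
|\chi(n,s)-\gamma|\le\theta/2+o(1)<\pi/2 .
$$

This holds whether or not $u_{N\pm1}(s_*)$ vanishes. So $r_N$ and $r_{N\pm1}$ are positive in a punctured neighborhood of $s_*$, and near $s_*$

$$
-2r_N''+(U_N-E)r_N=w_Nr_{N+1}+w_{N-1}r_{N-1}\ge0 .
$$

But $r_N(s_*)=0$, so the strong maximum principle forces $r_N\equiv0$ near $s_*$. This is a contradiction, and $u$ has no zeros.

Two independent ground states would have a linear combination that vanishes at a chosen point. The ground state is therefore unique.

### D. Half flux

At $\theta=\pi$ the operator and its boundary condition are real. Let $u^{(1)}$ and $u^{(2)}$ be independent real ground states, and take $u=u^{(1)}+iu^{(2)}$. By Sec. II A, the phase of $u_0$ is not constant on any interval.

Equality of the terms of $Q$ gives $|\chi_0'|=|\operatorname{Im}(u_0'/u_0)|$. On some interval, $\tilde u_0$ thus equals $u_0$ or $\bar u_0$ up to a constant phase. Analyticity and Sec. II A extend this to the whole state.

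For $\tilde u$, define the currents

$$
j_n=2|u_n|^2\chi_n',\qquad I_n=w_n|u_nu_{n+1}|\sin\Delta_n .
$$

The eigenvalue equation gives $j_n'=I_{n-1}-I_n$, so $J=\sum_nj_n$ is constant. Multiply this equation by $\chi_n$, sum over $n$, and integrate over one period. Jumps of $\chi_n$ do not contribute, because $j_n$ vanishes at the zeros. The sums converge because $|\Delta_n|\le\pi$, so $\chi_n$ grows at most linearly in $n$. The result is

$$
\pi J=\sum_n\int_0^{2\pi}\Big(2|u_n|^2\chi_n'^{\,2}+w_n|u_nu_{n+1}|\,\Delta_n\sin\Delta_n\Big)\,ds>0 .
$$

It follows that $\langle u|{-i\partial_s}|u\rangle=\pm\pi J\neq0$.

This expectation value is an alternating bilinear form in $u^{(1)}$ and $u^{(2)}$, and we have shown that it is nonzero on every independent pair. In dimension three or more, an alternating form vanishes on some independent pair. The dimension is therefore at most two. ∎

## III. Band touchings: proof of Theorem 1

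The Lemma, applied to both ladders, excludes degeneracies except at $X_{1,2}$. Suppose the ground space $D$ at one of these points is two-dimensional.

In a real basis for the first ladder, $-i\partial_s$ has a nonzero imaginary antisymmetric matrix on $D$. The operator $-i\partial_t=n+\theta_t/2\pi$ has a real symmetric matrix, which is nonzero by the Lemma for the second ladder. The two matrices are therefore linearly independent over $\mathbb R$.

Both anticommute with $\mathcal P$, so $D$ is spanned by an even state $\psi_+$ and an odd state $\psi_-$. With $\mathbf p=-i\nabla$, linear independence means that the map

$$
\boldsymbol\delta\mapsto\langle\psi_-|2\boldsymbol\delta\cdot\mathbf p|\psi_+\rangle \tag{S4}
$$

is an invertible real-linear map from $\mathbb R^2$ to $\mathbb C$. This is the Dirac cone. For $V=0$ the degeneracy does occur, because (S2) gives $F=0$.

Now vary $\mathbf q=X+\boldsymbol\delta$ and all eight parameters. We work on the Bloch space at $X$, where the Hamiltonian is $H+2\boldsymbol\delta\cdot\mathbf p+\boldsymbol\delta^2$. Project $\psi_\pm$ onto the span of the two lowest levels and orthonormalize symmetrically. In this analytic frame the Hamiltonian is a scalar plus

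$$
\begin{pmatrix}d_3&\bar z\\ z&-d_3\end{pmatrix}. \tag{S5}
$$

Parity is a symmetry for all parameters, so $d_3$ is even and $z$ is odd in $\boldsymbol\delta$. In particular $z(0)=0$ and $d_3(0)=(E_+-E_-)/2$.

At the unperturbed parameters, the derivative of $z$ is (S4). By the inverse function theorem, $\boldsymbol\delta=0$ is the only zero of $z$ in a fixed small disc, for all nearby parameters.

Outside these discs, and near an $X$ point that is not degenerate, the gap persists by continuity and compactness. ∎

## IV. Chern numbers

### A. The four lowest plane waves

At $X_1$ the lowest kinetic energy is $1$ and the next is $5$. In the spin frame of Eq. (1), the level $1$ is spanned by

$$
\text{even: }\ (\cos x,0),\ (0,\sin y);\qquad\qquad \text{odd: }\ (\sin x,0),\ (0,\cos y).
$$

In each parity sector, let $\Pi$ project onto these two states. The compressed Raman term has eigenvalues $\pm\Omega/2$. In the even sector,

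$$
\Pi\cos s\cos t\,\Pi=\tfrac14\sigma_z\Pi . \tag{S6}
$$

As $\Omega\to0$ with $V=\bar V=m=0$, the two ground states tend to

$$
\psi_+=(\cos x,\,-e^{-i\varphi}\sin y),\qquad \psi_-=(\sin x,\,-\cos y).
$$

For these states, (S4) equals $i(\delta_x-e^{-i\varphi}\delta_y)$, whose Jacobian is $\sin\varphi>0$.

By Theorem 1 the Jacobian never vanishes, so it is positive for every $\Omega$. At $X_2$ it has the same sign, because $\mathcal A_2$ both conjugates $z$ and reverses the orientation of $\mathbf q$.

### B. Proof of Theorem 2

The isolation criterion follows from Sec. III. To find $C$, draw discs of small radius $\rho$ around $X_{1,2}$.

At the unperturbed point, $\mathcal A_0$ is an antiunitary symmetry that fixes every $\mathbf q$. The Berry curvature therefore vanishes outside the discs. For nearby parameters, the flux outside them is $o(1)$ as the perturbation tends to zero.

Inside a disc, the smooth frame of Sec. III contributes $O(\rho)$ to the circulation of the Berry connection. The remaining contribution comes from (S5). On the boundary, $z$ winds once in the positive sense and $|d_3/z|=O(\rho)+o(1)$. In the interior, $z$ vanishes only at the center. The lower band of (S5) thus has flux

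$$
\pi\operatorname{sgn}d_3(0)+O(\rho)+o(1),\qquad \operatorname{sgn}d_3(0)=-P(X).
$$

Choose $\rho$ small, and then the perturbation small. Since $C$ is an integer, Eq. (4) follows.

By Theorem 1, each parity sector has a nondegenerate ground state at $V=\bar V=m=0$, for every $\Omega>0$. So $F$ is analytic near this ray. At $V=0$, Eq. (S2) makes $F$ odd in $\bar V$ and odd in $m$ separately. Hence

$$
F=\bar Vm\,[\eta(\Omega)+o(1)],\qquad \eta=2\,\partial_{\bar V}\partial_mE_+\big|_{\bar V=m=0},
$$

with $\eta$ analytic. Equation (4) then gives $C=\operatorname{sgn}F=\operatorname{sgn}(\eta\bar Vm)$.

Second-order perturbation theory in the even sector gives

$$
\eta=-4\operatorname{Re}\sum_{k\ge1}\frac{\langle0|\sigma_z|k\rangle\langle k|\cos s\cos t|0\rangle}{e_k-e_0},
$$

where $|k\rangle$ and $e_k$ are the eigenstates and energies of that sector. For small $\Omega$, the term $k=1$ has denominator $\Omega+O(\Omega^2)$ and, by (S6), numerator $1/4+O(\Omega)$. The other terms sum to $O(1)$. Thus $\eta=-1/\Omega+O(1)$. ∎

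### C. Proof of Theorem 3(a)

Work in the even sector at $X_1$. Let $W=\cos s\cos t\,\sigma_z$, and let $G$ be the potential in $H_0$. Its three terms anticommute, so

$$
G^2=a^2\sin^2s+b^2\sin^2t+V^2\cos^2s\cos^2t .
$$

This expression is affine in each of $\sin^2s$ and $\sin^2t$. Checking the four corners, with $|V|\le\Omega/\sqrt2$, gives $\|G\|\le\Omega$.

The nonconstant harmonics of $G^2$ and $W^2$ do not connect states in the range of $\Pi$. Together with (S6), this gives

$$
\Pi G^2\Pi=\Big(\frac{\Omega^2}2+\frac{V^2}4\Big)\Pi,\qquad \Pi W^2\Pi=\Pi W\Pi=\frac14\Pi .
$$

The eigenvalues of $\Pi G\Pi$ are $V/4\pm\Omega/2$. Therefore

$$
\|(1-\Pi)G\Pi\|^2=\frac{\Omega^2}{4}+\frac{3V^2}{16}+\frac{\Omega|V|}{4}\le(0.722\,\Omega)^2,
\qquad
\|(1-\Pi)W\Pi\|=\frac{\sqrt3}{4},
$$

and $E_+\le1+V/4-\Omega/2\le1-0.323\,\Omega$.

On the complement of $\Pi$, the compressed Hamiltonian is at least $5-\Omega$. For $\Omega\le1$, every lowest even state $\psi$ thus satisfies

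$$
\|(1-\Pi)\psi\|\le\frac{0.722\,\Omega}{4-0.677\,\Omega}\,\|\Pi\psi\|\le0.218\,\|\Pi\psi\| .
$$

Using $\|W\|=1$, we obtain

$$
\langle\psi|W|\psi\rangle\ge\Big(\frac14-\frac{\sqrt3}{2}(0.218)-0.218^2\Big)\|\Pi\psi\|^2>0.013\,\|\Pi\psi\|^2>0 .
$$

By the variational principle, $E_+$ is strictly increasing in $V$. The operation $\mathcal A_0$ gives $E_-(V)=E_+(-V)$, so $\operatorname{sgn}F=\operatorname{sgn}V$.

By Theorem 1, the band is isolated for all $0<|V|\le\min(a,b)$. Its Chern number is constant for each sign of $V$, and Eq. (4) at small $V$ gives $C=\operatorname{sgn}V$. ∎

### D. Proof of Theorem 3(b)

We use analytic continuation in the coupling, in the spirit of Ref. [10]. Let $Z$ be the closed set of $\Omega>0$ at which $F=0$.

At any point of $Z$, Theorem 1 shows that each parity sector has a nondegenerate ground state, so $F$ is analytic nearby. The accumulation points of $Z$ thus form a subset of $(0,\infty)$ that is both open and closed. By part (a), $Z$ does not meet $(0,1]$. There are therefore no accumulation points.

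For $\Omega\notin Z$ the band is isolated, with $P(X_1)=P(X_2)$ and $P(M)=-P(\Gamma)$. Equation (S1) makes $C$ odd. This last step agrees with a general constraint from anticommuting spin translations [19], which presupposes an isolated band. ∎

## V. Band inversion at every depth: proof of Theorem 4

We use a Perron-Frobenius argument on the square $[0,\pi/2]^2$, in the spin frame of Eq. (1). On this square $B=f+ig$ with $f,g\ge0$. The Hamiltonian commutes with four antiunitary reflections:

- $R_1$ and $R_2$ are $K$ combined with reflection in $y=0$ and in $x=\pi/2$, respectively.
- $R_3$ and $R_4$ are $\sigma_zK$ combined with reflection in $x=0$ and in $y=\pi/2$, respectively.

They satisfy $R_3R_1=\mathcal P$, $R_2R_3=S_x^{-1}$ and $R_4R_1=S_y^{-1}$.

Let $E(\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4)$ be the lowest energy of states with $R_i\psi=\varepsilon_i\psi$. It is the minimum of the energy on the square, subject to the corresponding condition on each side. In each parity sector at $\Gamma$, a lowest state can be chosen invariant under $R_1$. Hence

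$$
E_+(\Gamma)=E({+}{+}{+}{+}),\qquad E_-(\Gamma)=E({+}{-}{-}{+}).
$$

Write $\psi=(\mu_1+i\mu_2,\ \nu_1+i\nu_2)$ with real components, and set

$$
\alpha_\pm=\frac{\mu_1\pm\nu_2}{\sqrt2},\qquad \beta_\pm=\frac{\nu_1\pm\mu_2}{\sqrt2}.
$$

The kinetic and lattice energies are diagonal in these four functions. The Raman energy density is

$$
2f(\alpha_+\beta_++\alpha_-\beta_-)+g(\alpha_-^2-\alpha_+^2+\beta_+^2-\beta_-^2).
$$

The operation $K$ exchanges the labels $\pm$, while $\sigma_zK$ reverses the sign of both $\beta_\pm$.

Replace $\alpha_\pm$ by $|\alpha_\pm|$ and $\beta_\pm$ by $-|\beta_\pm|$. This preserves the norm and does not raise the energy. It keeps $\varepsilon_3$ and $\varepsilon_4$, and it makes $\varepsilon_1=\varepsilon_2=+$. Therefore $E({+}{+}{-}{+})\le E({+}{-}{-}{+})$.

Suppose equality holds. Then the original state and the new one both extend to analytic eigenfunctions with the same energy, and their four components agree up to constant signs. The term $f\alpha_\pm\beta_\pm$ in the equations forces $\alpha_\pm$ and $\beta_\pm$ to carry a common sign $\zeta_\pm$. Neither pair vanishes identically, since $R_1$ exchanges them. Both states are even under $R_1$, which gives $\zeta_+=\zeta_-$. They have opposite signs under $R_2$, which gives $\zeta_+=-\zeta_-$. The inequality is therefore strict.

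The substitution $x\leftrightarrow y$, $(\psi_\uparrow,\psi_\downarrow)\to(\bar\psi_\uparrow,-i\bar\psi_\downarrow)$ exchanges $f$ with $g$ and $(R_1,R_2)$ with $(R_3,R_4)$. The same replacement then gives $E({+}{+}{+}{+})\le E({+}{+}{-}{+})$. Hence $P(\Gamma)=+1$.

The symmetry $\sigma_xK$ maps $\Gamma$ to $M$ and reverses parity, so $P(M)=-1$. Both signs persist at small detuning. For a symmetric lattice with an isolated band, $\mathcal A_2$ gives $P(X_1)=P(X_2)$, and (S1) makes $C$ odd. ∎
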